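\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{An asymptotically tight bound on the diameter\\ of well-balanced orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash-Williams (1960) proved that every $2k$-edge-connected graph has a $k$-arc-connected orientation. Let $f_k(d)$ be the least directed diameter that can be guaranteed for such an orientation when the graph has diameter $d$. The case $k=1$ is the problem of Chv\'atal and Thomassen (1978), and it was recently shown that $f_1(d)=d^2/2+O(d)$. We prove that $f_k(d)=d^2+O(d^2/\log d)$ for every $k\ge2$, uniformly in $k$. The upper bound holds for well-balanced orientations of all connected bridgeless graphs, and it is also asymptotically tight for Eulerian orientations.

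The main idea is to direct no edge until the last step. We find edge-disjoint trails such that the directed diameter is small whichever way each trail is directed.

\medskip
\noindent\textit{Keywords:} Well-balanced orientation, Eulerian orientation, Oriented diameter
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and they may have parallel edges unless they are called \emph{simple}. For a graph $G$ and an orientation $\vec G$ of it, $\dist_G(x,y)$ and $\dist_{\vec G}(x,y)$ denote the undirected and the directed distance from $x$ to $y$. Their maxima are the diameters $\diam(G)$ and $\diam(\vec G)$. An orientation is \emph{$k$-arc-connected} if it has $k$ arc-disjoint directed $x$--$y$ paths for all distinct $x,y$, and \emph{strong} if this holds with $k=1$. The graphs with a strong orientation are the connected bridgeless ones, by a theorem of Robbins~\cite{Robbins} from 1939. This theorem has two classical strengthenings. One controls the length of the directed paths, and the other controls their number.

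The first is due to Chv\'atal and Thomassen~\cite{CT}. Write $f(d)$ for the least number such that each connected bridgeless graph of diameter $d$ has an orientation of diameter at most $f(d)$. They showed that $d^2/2+d\le f(d)\le 2d^2+2d$; see~\cite{KLW} for the lower bound when $d$ is odd. The leading coefficient of the upper bound was lowered to $1.373$ by Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV}, and to $1$ by Ai, Lei and Ren~\cite{ALR}. The correct coefficient $1/2$ was obtained in 2026 by Chen, Lin, Wang and Zheng~\cite{CLWZ} and by Ai, Feng, Lei and Ren~\cite{AFLR}. For simple graphs, the two groups together~\cite{Joint} then reached the upper bound $\lceil d^2/2\rceil+d+18$. For small diameters, $f(2)=6$, $f(3)=9$ and $12\le f(4)\le16$~\cite{CT,WC,FLLR}.

The second strengthening is due to Nash-Williams~\cite{NW}. Let $\lambda_G(x,y)$ be the maximum number of edge-disjoint $x$--$y$ paths in $G$. An orientation is \emph{well-balanced} if it has $\lfloor\lambda_G(x,y)/2\rfloor$ arc-disjoint directed $x$--$y$ paths for all distinct $x,y$. It is \emph{smooth} if the in-degree and out-degree of each vertex differ by at most one, and \emph{Eulerian} if they are equal. Nash-Williams proved that every graph has a smooth well-balanced orientation. In particular, every $2k$-edge-connected graph has a $k$-arc-connected orientation.

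Can one orientation satisfy both conclusions? Let $f_k(d)$ be the least number such that each $2k$-edge-connected graph of diameter $d$ has a $k$-arc-connected orientation of diameter at most $f_k(d)$, so that $f_1(d)=f(d)$. We know of no earlier proof that even $f_2(d)$ is finite. The constructions for $k=1$ direct whole trees away from a root, or direct all edges but one of a large cut the same way, and a $2$-arc-connected orientation need not allow this. The closest result we know is due to Babai~\cite{Babai}. It bounds the diameter of an Eulerian orientation of a vertex-transitive graph of order $n$, degree $\Delta$ and diameter $d$ by $O(d\Delta\log n)$.

We show that the two strengthenings are compatible, and we find the asymptotic cost of combining them.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every connected bridgeless graph $G$ of diameter $d\ge2$ has a smooth well-balanced orientation $\vec G$ with
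\[
\diam(\vec G)\le d^2+\frac{Cd^2}{\log d}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $k\ge2$ and $d\ge2$, there is a simple $2k$-edge-connected Eulerian graph of diameter $d$ in which every $2$-arc-connected orientation has diameter at least $(d-1)(d-2)$.
\end{theorem}

Thus $(d-1)(d-2)\le f_k(d)\le d^2+Cd^2/\log d$ for all $k,d\ge2$. With the known case $k=1$, this gives
\[
\lim_{d\to\infty}\frac{f_k(d)}{d^2}=
\begin{cases}
1/2&\text{if }k=1,\\
1&\text{if }k\ge2.
\end{cases}
\]
So asking for a second path doubles the extremal diameter, and asking for more paths changes nothing in the leading term. We do not determine the second-order term. The two theorems also show that every connected Eulerian graph of diameter $d$ has an Eulerian orientation of diameter at most $(1+o(1))d^2$, and that the coefficient $1$ is best possible. Indeed, a smooth orientation of an Eulerian graph is Eulerian, and an Eulerian orientation of a $4$-edge-connected graph is $2$-arc-connected.

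The same doubling occurs in the radius theorem of Chv\'atal and Thomassen~\cite{CT}, whose sharp bound for strong orientations is $r^2+r$.

\begin{theorem}\label{thm:radius}
Let $G$ be a connected bridgeless graph in which every vertex is within distance $r\ge1$ of a vertex $z$. Then $G$ has a smooth well-balanced orientation in which all distances to and from $z$ are at most $2r^2+r$. No bound smaller than $2r^2-r$ is valid.
\end{theorem}

In particular, $f_k(d)\le4d^2+2d$ for all $k$ and $d$.

Our proof rests on the following notion. A \emph{trail system} is a set of pairwise edge-disjoint trails. An orientation \emph{respects} the system if it turns each of these trails into a directed trail, in either direction. By the odd-vertex pairing theorem of Nash-Williams, every trail system is respected by some smooth well-balanced orientation. The freedom left by that theorem has been used in a similar way, for questions on connectivity, by Kir\'aly and Szigeti~\cite{KS} and by H\"orsch and Szigeti~\cite{HS}. We have no control over the directions that the trails receive. Our task is therefore to find a trail system for which \emph{every} respecting orientation has small diameter.

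We follow the two-stage plan of~\cite{BBRV,CLWZ,AFLR}: first treat a central part of the graph, here within distance $\lceil d/2\rceil$ of every vertex, and then apply a radius bound. The comparison of distances to two vertices $p,q$ at distance $d$ is taken from~\cite{CLWZ}. The central subgraphs in those papers depend on coordinated directions, so we need a different one. We take a smallest central set $S$ of a suitable kind. Its minimality implies that deleting a few vertices from $G$ leaves all but a few vertices of $S$ close to one another. This provides enough disjoint short paths to join $S$ to a root within directed distance $O(d^2/\log d)$.

We use the following conventions. A \emph{trail} is a walk without repeated edges; it may be closed, and trails and paths may have length zero. \emph{Disjoint} means vertex-disjoint. Rooted trees grow downwards, and a \emph{leaf} is a vertex without children. We write $\dist$ for $\dist_G$. Logarithms have base $2$, and all constants implied by $O(\cdot)$ are absolute.

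Section~\ref{sec:radius} proves the radius bound for trail systems. Section~\ref{sec:central} introduces $S$ and the tools for reaching its vertices, and Section~\ref{sec:core} joins all of $S$ to the root. Section~\ref{sec:proof} directs the trails and gives the extremal graphs.

\section{Cores and a radius bound}\label{sec:radius}

Let $G$ be a connected bridgeless graph with vertex set $V$, and fix $z\in V$. A set $R\subseteq V$ containing $z$ is a \emph{$t$-core} if $G[R]$ contains a trail system such that
\[
\dist_{\vec G}(z,x)\le t\qquad(x\in R)
\]
for every orientation $\vec G$ of $G$ that respects it. The reverse of a respecting orientation is also respecting, so we then have $\dist_{\vec G}(x,z)\le t$ as well. The set $\{z\}$ is a $0$-core. This section is devoted to the following lemma.

\begin{lemma}\label{lem:radius}
If every vertex is within distance $r$ of a $t$-core $R$, then $V$ is a $(t+2r^2+r)$-core.
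\end{lemma}

We first record two simple facts that are used throughout the paper. The second is folklore; Parter and Yogev~\cite{PY} also use it to build short cycles.

\begin{lemma}\label{lem:add}
Let $R$ be a $t$-core, and let $\mathcal E$ be a trail system whose trails have length at most $L$ and both ends in $R$. Then $R\cup V(\mathcal E)$ is a $(t+L)$-core. Its trail system is obtained from that of $R$ by adding segments of trails of $\mathcal E$.
\end{lemma}

\begin{proof}
Cut the trails of $\mathcal E$ at every visit to $R$, and keep the segments that contain a vertex outside $R$. They have no edge in $G[R]$, so they can be added to the trail system of $R$. In either direction, such a segment starts in $R$ and reaches all its vertices within $L$ steps.
\end{proof}

\begin{lemma}\label{lem:pair}
Any list of an even number of vertices of a tree, with repetitions allowed, can be split into pairs that are joined by edge-disjoint paths of the tree.
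\end{lemma}

\begin{proof}
Choose the pairs so that the total length of the paths is minimum. If two paths shared an edge, pairing the two ends on each side of that edge would reduce the total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
As in~\cite{CT}, we absorb one distance layer at a time. Let $r\ge1$, and let $U$ be the set of vertices at distance one from $R$. Since $\sum_{i=1}^r(4i-1)=2r^2+r$, it suffices by induction to find a $(t+4r-1)$-core containing $R\cup U$.

For each vertex outside $R$, choose an edge to a vertex one step closer to $R$. The chosen edges form trees $T_v$ ($v\in U$) that partition $V\setminus R$, together with an edge $e_v$ from the root $v$ of $T_v$ to $R$. Each $T_v$ has height at most $r-1$. Let $F$ be the simple graph on $U$ in which $u$ and $v$ are adjacent when some edge of $G$ joins $T_u$ to $T_v$.

If $v$ is isolated in $F$, then all edges leaving $T_v$ join $v$ to $R$. There are at least two, since $G$ is bridgeless, and we take a trail of length two through $v$. A minimal edge cover of the other vertices of $F$ partitions them into stars, each with at least one edge. We treat each star separately.

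Consider a star with centre $c$ and other vertices $v_1,\dots,v_s$. For each $i$, let $Q_i$ be a path that starts in $R$ with $e_{v_i}$, descends in $T_{v_i}$, and ends with an edge to a vertex $x_i$ of $T_c$. Its length is at most $r+1$. If $s$ is odd, also put $Q_0=e_c$ and $x_0=c$. Pair the vertices $x_i$ in $T_c$ by Lemma~\ref{lem:pair}, and join the corresponding paths $Q_i$ along the tree paths. This gives edge-disjoint trails with both ends in $R$ that contain $v_1,\dots,v_s$. Each has length at most $2(r+1)+2(r-1)=4r$. In either direction, its internal vertices are reached from $R$ within $4r-1$ steps.

Suppose that these trails miss $c$. Let $w$ be a vertex of $T_c$ on one of them that is as close to $c$ as possible, and put $j=\dist(w,R)$. Add the path formed by $e_c$ and the $c$--$w$ path of $T_c$; none of its edges has been used. If it is directed away from $R$, its vertices are reached within $r$ steps. Suppose that it is directed towards $R$. The vertex $w$ is the top of the tree path in its earlier trail, so both parts of that trail between $w$ and $R$ have length at most $(r-j)+(r+1)$. Hence the internal vertices of the added path are reached from $R$, through $w$, within $(2r+1-j)+(j-1)=2r$ steps.

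All the new trails are edge-disjoint, have no edge in $G[R]$, and together contain $U$. Adding them to the trail system of $R$ gives the required core.
\end{proof}

\section{A central set and paths to it}\label{sec:central}

In this section we define the central set $S$ and prove Lemma~\ref{lem:spread}. That lemma says that a core containing many vertices of $S$ can absorb any comparable number of others at small cost.

Let $\diam(G)=d\ge2$ and $\rho=\lceil d/2\rceil$. Take two vertices $p,q$ at distance $d$ and a shortest $p$--$q$ path $P$. In this section and the next, $z$ is the vertex of $P$ at distance $\lfloor d/2\rfloor$ from $p$. For a vertex or a vertex set $Z$, let $B(Z)$ be the set of vertices within distance $\rho$ of $Z$. A vertex is \emph{good} if it lies on a closed trail through $z$ of length at most $5d$.

\begin{lemma}\label{lem:good}
For every vertex $v$, there is a set $Z_v$ of at most $d+1$ good vertices with $B(v)\subseteq B(Z_v)$.
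\end{lemma}

\begin{proof}
Let $Z_v$ be the set of good vertices on a fixed shortest $v$--$z$ path $P_v$. Let $x\in B(v)$, and take shortest paths $P_{xp},P_{xq},P_{xv}$ from $x$ to $p,q,v$. The union $W$ of these three paths, $P$ and $P_v$ is connected and has at most $5d$ edges. Delete the bridges of $W$, and let $K$ be the component containing $z$. Since $K$ is bridgeless, all its vertices are good.

Each component of $W-V(K)$ is attached to $K$ by a single edge of $W$. So, for each vertex $y$ of $W$, all paths of $W$ from $y$ to $K$ first meet $K$ in the same vertex $\pi(y)$. The vertex $u=\pi(v)$ belongs to $Z_v$, and we show that $\dist(x,u)\le\rho$.

If $\pi(x)\ne u$, then $P_{xv}$ meets $K$ and hence contains $u$, so $\dist(x,u)\le\dist(x,v)\le\rho$. We may therefore assume that $\pi(x)=u\ne x$. Then some bridge $e$ of $W$ incident with $u$ separates $x$ from $z$. If $e$ is not on $P$, then both $P_{xp}$ and $P_{xq}$ use $e$, and
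\[
2d\ge\dist(x,p)+\dist(x,q)=2\dist(x,u)+\dist(u,p)+\dist(u,q)\ge2\dist(x,u)+d.
\]
If $e$ is on $P$, let $y\in\{p,q\}$ be the end of $P$ on the same side of $e$ as $z$. Then $P_{xy}$ uses $e$, and $\dist(u,y)\ge\dist(z,y)\ge\lfloor d/2\rfloor$. Hence $\dist(x,u)\le d-\lfloor d/2\rfloor=\rho$.
\end{proof}

By Lemma~\ref{lem:good}, there is a set $S$ of good vertices with $B(S)=V$. Fix such a set of minimum size, and call its elements \emph{hubs}. Minimality has the following consequence.

\begin{lemma}\label{lem:linked}
For every $Z\subseteq V$, there is a set $S_Z\subseteq S$ with $|S_Z|\le2d|Z|$ such that any two hubs outside $S_Z$, equal or not, are joined in $G-Z$ by a path of length at most $3d$.
\end{lemma}

\begin{proof}
Put $S_Z=\{s\in S:B(s)\subseteq B(Z)\}$. Replacing $S_Z$ by $\bigcup_{v\in Z}Z_v$ preserves the property $B(S)=V$. Hence $|S_Z|\le(d+1)|Z|\le2d|Z|$.

Let $s,s'\in S\setminus S_Z$, and choose $x\in B(s)\setminus B(Z)$ and $x'\in B(s')\setminus B(Z)$. Concatenate shortest paths from $s$ to $x$, from $x$ to $x'$, and from $x'$ to $s'$. This walk has length at most $2\rho+d\le3d$. Each of its vertices is within distance $\rho$ of $x$ or $x'$, and so is not in $Z$.
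\end{proof}

Lemma~\ref{lem:add} needs both ends of a trail to lie in the core. The next lemma shows that one end is enough if the other end is good.

\begin{lemma}\label{lem:paths}
Let $R$ be a $t$-core. Let $P_1,\dots,P_n$ be edge-disjoint paths of length at most $10d$, each from a vertex of $R$ to a good vertex, such that no two share a vertex outside $R$. Then some $(t+O(d))$-core $R'$ contains $R$ and all these paths, and satisfies $|R'\setminus R|=O(dn)$.
\end{lemma}

\begin{proof}
Let $x_i$ be the last vertex of $P_i$. It is enough to absorb the vertices $x_i$, because Lemma~\ref{lem:add} then adds the paths. We may thus discard the paths with $x_i\in R$, and shorten the others so that only their first vertices lie in $R$.

Contract $R$ to a vertex $o$. The paths now form a tree rooted at $o$. Extend it by breadth-first search to a spanning tree $T$ of height at most $11d$. Let $V_i$ be the vertex set of the component of $T-o$ containing $x_i$, and let $V_0$ consist of all remaining vertices, including $o$. The trees $T_i=T[V_i\cup\{o\}]$, $0\le i\le n$, are edge-disjoint.

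For each $i\ge1$ we find a trail $Q_i$ of length at most $15d$ that starts at $o$, passes through $x_i$, has all internal vertices in $V_i$, and ends at a vertex $y_i\notin V_i$. Take a closed trail of length at most $5d$ through $z$ and $x_i$, and follow it from $x_i$ in both directions until it first leaves $V_i$. Call this segment $Q$. If $o$ is an end of $Q$, put $Q_i=Q$. Otherwise $Q$ avoids $o$. In that case follow $P_i$ from $o$ to its first vertex on $Q$, and continue along $Q$ through $x_i$ to an end of $Q$.

Form a graph on $\{1,\dots,n\}$ by joining $i$ to $j$ when $y_i\in V_j$. None of its subgraphs has more edges than vertices, so it is $3$-colourable. Let $I$ be a colour class. For $i\in I$, every edge of $Q_i$ has an end in $V_i$ and has no end in $V_{i'}$ for $i'\in I\setminus\{i\}$. Hence the trails $Q_i$ ($i\in I$) and the trees $T_j$ ($j\notin I$) are pairwise edge-disjoint.

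For each $j\in\{0,\dots,n\}\setminus I$, list the ends $y_i$ with $i\in I$ that lie in $V_j$, and add $o$ to the list if their number is odd. Pair the list in $T_j$ by Lemma~\ref{lem:pair}. Joining the trails $Q_i$ along the tree paths gives, over all $j$, at most $|I|$ edge-disjoint closed trails through $o$. They have length at most $52d$ and contain every $x_i$ with $i\in I$. In $G$ they break into trails with both ends in $R$. Apply Lemma~\ref{lem:add} once for each colour class, each time to the core obtained so far.
\end{proof}

To find the disjoint paths required by Lemma~\ref{lem:paths}, we use Haxell's condition for matchings in hypergraphs.

\begin{theorem}[\cite{Haxell}]\label{thm:haxell}
Let $\mathcal F_1,\dots,\mathcal F_n$ be families of nonempty sets of size at most $h$. Suppose that, for every nonempty $J\subseteq\{1,\dots,n\}$ and every set $Z$ with $|Z|\le(2h-1)(|J|-1)$, some member of $\bigcup_{i\in J}\mathcal F_i$ is disjoint from $Z$. Then there are pairwise disjoint sets $F_1\in\mathcal F_1,\dots,F_n\in\mathcal F_n$.
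\end{theorem}

\begin{lemma}\label{lem:spread}
Let $R$ be a $t$-core, let $\kappa\ge1$, and let $A\subseteq S$ with $|A|\le\kappa|R\cap S|$. Then some $(t+O(d\log(\kappa d)))$-core $R'$ contains $R\cup A$ and satisfies $|R'\setminus R|=O(d|A|)$.
\end{lemma}

\begin{proof}
Put $\Lambda=14\kappa d^2$, and let $T$ be a shortest-path spanning tree rooted at $z$. The \emph{weight} of a subtree is the number of its vertices in $A$. While the remaining tree has weight at least $\Lambda$, choose a deepest vertex $v_i$ whose remaining subtree $T_i$ has weight at least $\Lambda$, and remove $T_i$. We obtain disjoint trees $T_1,\dots,T_n$, possibly with $n=0$. Every component of $T-\{v_1,\dots,v_n\}$ has weight less than $\Lambda$.

We first absorb $v_1,\dots,v_n$. Let $\mathcal F_i$ consist of the vertex sets of the paths of $G$ of length at most $3d$ from $R$ to $A\cap V(T_i)$. Consider $J$ and $Z$ as in Theorem~\ref{thm:haxell}, with $h=3d+1$. Then $|Z|<7d|J|$, so $|S_Z|<14d^2|J|$. The trees $T_i$ with $i\in J$ contain at least $\Lambda|J|\ge14d^2|J|$ vertices of $A$, and also
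\[
|R\cap S|\ge|A|/\kappa\ge\Lambda|J|/\kappa=14d^2|J|.
\]
Thus both of these sets of hubs have an element outside $S_Z$, and Lemma~\ref{lem:linked} gives a member of $\bigcup_{i\in J}\mathcal F_i$ avoiding $Z$. By Theorem~\ref{thm:haxell}, there are $n$ disjoint paths of length at most $3d$ from $R$ to vertices $a_i\in A\cap V(T_i)$. Add them to the core by Lemma~\ref{lem:paths}. No component of $T_i-v_i$ contains all of $A\cap V(T_i)$, so $T_i$ has a path from $a_i$ through $v_i$ to a vertex of $A$. Add these $n$ disjoint paths by Lemma~\ref{lem:paths} too.

We finish with the heavy-path method of Sleator and Tarjan~\cite{ST}. Let $R^*$ be the current core. Each component of $T-R^*$ has weight less than $\Lambda$. In each component of positive weight, descend from its top vertex, always moving to a child whose subtree in the component is heaviest, and stop when no vertex of $A$ lies below. This path ends in $A$. Prolong it upwards by one edge to $R^*$, and add all these paths by Lemma~\ref{lem:paths}. The largest weight of a component is now at most half of what it was. After at most $\log\Lambda+1$ such rounds, the core contains $A$.

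We have applied Lemma~\ref{lem:paths} $O(\log(\kappa d))$ times. Each heavy path absorbs a new vertex of $A$, so the total number of paths is at most $2n+|A|\le3|A|$. Both bounds follow.
\end{proof}

\section{A core containing the central set}\label{sec:core}

We keep $z$ and $S$ as in Section~\ref{sec:central}. The following lemma is the main step in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:core}
Some $O(d^2/\log d)$-core contains $S$.
\end{lemma}

Lemma~\ref{lem:spread} settles this when $S$ is small. When $S$ is large, we use Lemma~\ref{lem:linked} to find many trees whose leaves can be linked in any pattern, much as in a shallow clique minor~\cite{PRS}. From these trees we build trail systems that branch quickly. A bounded number of rounds of attaching such systems gives a core with so many hubs that Lemma~\ref{lem:spread} absorbs the rest.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
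By Lemma~\ref{lem:radius}, $V$ is a $(2d^2+d)$-core, so we may assume that $d$ exceeds a large absolute constant. Put $m=|S|$. A shortest closed trail through $z$ and one hub gives a $5d$-core $R_0$ that contains a hub and has at most $5d$ vertices. If $m\le2^{d/\log d}$, apply Lemma~\ref{lem:spread} to $R_0$ with $A=S$ and $\kappa=m$. We may therefore assume that
\begin{equation}\label{eq:large}
m>2^{d/\log d}.
\end{equation}
In particular, $m$ exceeds each of the fixed powers of $d$ that we need below. Put
\[
N=\lfloor m^{1/9}\rfloor,\qquad \ell=\lfloor\tfrac12\log d\rfloor,\qquad g=\lfloor N^{1/(9d)}\rfloor.
\]

\begin{claim}\label{clm:forest}
Let $Z\subseteq V$ with $|Z|\le m/(8d)$. Then $G-Z$ contains disjoint rooted trees $T_1,\dots,T_N$, each with $N$ leaves and height at most $4d$. Moreover, there are a hub $s(x)$ for each leaf $x$, and a connected subgraph $L_{xy}$ of $G-Z$ with at most $9d$ edges for any two distinct leaves $x,y$ of these trees, such that the following hold.

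(1) $L_{xy}$ contains $s(x)$ and $s(y)$, and it meets $T_1\cup\dots\cup T_N$ exactly in $x$ and $y$.

(2) $L_{xy}$ and $L_{x'y'}$ are disjoint whenever $x,y,x',y'$ are distinct.
\end{claim}

\begin{proof}
Choose a maximal family $\mathcal P$ of paths of length at most $3d$ in $G-Z$ such that each path joins two distinct hubs, no two join the same pair, and no vertex lies on more than $16d^2m$ of them. Let $Z'$ be the set of vertices that lie on exactly $16d^2m$ paths. There are at most $m^2/2$ paths, each with at most $4d$ vertices, so $|Z'|\le m/(8d)$. By Lemma~\ref{lem:linked}, the set $S'=S\setminus S_{Z\cup Z'}$ has at least $m/2$ elements. By the same lemma and maximality, any two distinct $s,s'\in S'$ are joined by a path $P(s,s')\in\mathcal P$.

Each path of $\mathcal P$ meets at most $64d^3m$ paths of $\mathcal P$. So, for four distinct uniformly random elements $s_1,\dots,s_4$ of $S'$, the paths $P(s_1,s_2)$ and $P(s_3,s_4)$ meet with probability $O(d^3/m)$. Choose distinct random elements $c_i,u_{ij},s_{ij}$ of $S'$ for $1\le i,j\le N$. There are at most $3N^2$ of them, and $(3N^2)^4\cdot O(d^3/m)<1$ by~\eqref{eq:large}. Hence we can choose them so that disjoint pairs of chosen hubs always have disjoint paths.

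The graphs $U_i=\bigcup_jP(c_i,u_{ij})$ are then disjoint. They avoid every path $P(s_{ij},s_{i'j'})$, and in particular every $s_{ij}$. Follow $P(u_{ij},s_{ij})$ from $u_{ij}$. Let $w_{ij}$ be its last vertex in $U_i$, let $x_{ij}$ be the next vertex, and let $P_{ij}$ be its segment from $x_{ij}$ to $s_{ij}$. The paths $P_{ij}$ are disjoint from one another and from $U_1,\dots,U_N$.

To obtain $T_i$, take a shortest-path spanning tree of $U_i$ rooted at $c_i$, add the edges $w_{ij}x_{ij}$, and keep only the paths from $c_i$ to the vertices $x_{ij}$. Its height is at most $3d+1$. For $x=x_{ij}$ and $y=x_{i'j'}$, put $s(x)=s_{ij}$ and
\[
L_{xy}=P_{ij}\cup P(s_{ij},s_{i'j'})\cup P_{i'j'}.
\]
The middle path avoids all the other paths $P_{i''j''}$, and it avoids the middle path of any two other leaves. This gives (1) and (2).
\end{proof}

We use two kinds of subtree of a rooted tree $T$. A \emph{comb} consists of a path between two leaves, called its \emph{spine}, and $2^\ell$ paths from the spine to distinct further leaves, called its \emph{teeth}. The spine and the teeth are pairwise edge-disjoint. A \emph{$(\gamma,h)$-fan} is a subdivision of the complete $2\gamma$-ary tree of height $h$, whose root is its top vertex in $T$ and whose leaves are leaves of $T$.

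\begin{claim}\label{clm:trees}
Let $T$ be a rooted tree with $N$ leaves and height at most $4d$. Then $T$ contains a comb. If $g\ge2$, then $T$ also contains a $(g,\ell)$-fan or a $(g^\ell,1)$-fan.
\end{claim}

\begin{proof}
Descend from the root to a leaf, always moving to a child with the most leaves in its subtree. At a vertex with $c$ children, the number of leaves drops by a factor of at most $c\le2^{c-1}$. So at least $\log N$ edges branch off this path, and $\log N>2^\ell$ by~\eqref{eq:large}. Continue each of these edges down to a leaf. A highest such branch, together with the part of the path below it, forms the spine. The other branches supply the teeth.

Let $g\ge2$, and suppose that $T$ contains neither kind of fan. Then every vertex has fewer than $2g^\ell$ children. Define the \emph{rank} of a vertex as the largest $j$ for which its subtree contains a $(g,j)$-fan; a single leaf is a $(g,0)$-fan. We show by induction on $i$ that a vertex of rank $j$ whose subtree has height at most $i$ has at most $(2g)^i(2g^\ell)^j$ leaves in its subtree. This is clear for a leaf. Any other vertex of rank $j$ has at most $2g-1$ children of rank $j$, and its remaining children have smaller rank. So the number of leaves is at most
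\[
(2g-1)(2g)^{i-1}(2g^\ell)^j+2g^\ell(2g)^{i-1}(2g^\ell)^{j-1}=(2g)^i(2g^\ell)^j.
\]
The root has rank at most $\ell-1$. Hence $N\le(2g)^{4d}(2g^\ell)^{\ell-1}\le g^{8d+\ell^2}<g^{9d}\le N$, a contradiction.
\end{proof}

We now assemble combs and fans into trail systems. We make $d^2$ systems with the same two ends, because attaching these ends to the core may damage some of them.

\begin{claim}\label{clm:networks}
Let $Z\subseteq V$ with $|Z|\le m/(8d)$, and let $n$ be an integer with $2\le n\le N/(3d^2)$. Then there are distinct hubs $a,b$ and $d^2$ trail systems in $G-Z$, called \emph{networks}, as follows. Each network consists of an $a$--$b$ path $Q$ of length at most $26d$ and further trails, whose union is its \emph{body}. The $d^2$ bodies are pairwise disjoint, and each network has the following properties.

(1) In every orientation respecting the trails of the body, each vertex of the body is reached from $V(Q)$ by a directed path of length $O(d^2/\log d)$.

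(2) There are $n$ disjoint paths of length at most $9d$ in $G-Z$ from the network to hubs. The network and these paths have at most $d^2n$ vertices in total.
\end{claim}

\begin{proof}
Apply Claim~\ref{clm:forest}. To \emph{link} two leaves $x,y$ means to join them by a path in $L_{xy}$. Within one network no leaf will be used twice, so its links will be disjoint. Fix two leaves $x_0,y_0$ of $T_1$, and put $a=s(x_0)$ and $b=s(y_0)$. Give each network its own $2n$ trees among $T_2,\dots,T_N$. Its body will use only these trees and links between their leaves, so the bodies will be disjoint. A tree path between two of these leaves $x,y$ has length at most $8d$. It can be \emph{extended} through $L_{x_0x}$ and $L_{y_0y}$ to an $a$--$b$ path of length at most $26d$.

Put $D=\max\{g,2\}^{\ell-1}$. Since $n\le N<(g+1)^{9d}\le\max\{g,2\}^{18d}$, there is a rooted tree $\Gamma$ with $n$ nodes, at most $D$ children at each node, and height at most $18d/(\ell-1)+1=O(d/\log d)$. We construct a trail $Q_\nu$ for each node $\nu$ of $\Gamma$, with $Q_\nu=Q$ at the root. For (1), it suffices to ensure the following for every child $\mu$ of a node $\nu$:
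\begin{quote}
$(*)$ In every orientation respecting the trails of the body, each vertex on a trail introduced for $\mu$ is reached from $V(Q_\nu)$ in $O(d)$ steps.
\end{quote}

\emph{Case 1: $g=1$.} Give each node a comb in a tree of its own. For the root node, extend the spine to the path $Q$. A node $\nu$ has at most $2^{\ell-1}$ children, so each child $\mu$ can be given its own two teeth of the comb of $\nu$. Link the leaves of these teeth to the two ends of the spine of $\mu$. The two teeth, the two links and this spine form a trail $Q_\mu$ of length at most $34d$. Both its ends lie on $Q_\nu$, which gives $(*)$.

\emph{Case 2: $g\ge2$.} Give each node two trees of its own. By Claim~\ref{clm:trees}, take a comb in the first and a $(\gamma,h)$-fan in the second, where $(\gamma,h)$ is $(g,\ell)$ or $(g^\ell,1)$. At each branching vertex $v$ of the fan, pair up the $2\gamma$ subdivided edges leading downwards. This gives $\gamma$ paths through $v$, which we call the \emph{forks} at $v$ and number $1,\dots,\gamma$. All forks are edge-disjoint.

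For $\alpha\in\{1,\dots,\gamma\}^h$, take fork $\alpha_1$ at the root of the fan, then fork $\alpha_2$ at both of its ends, and so on. The union is a subdivided binary tree with $2^h\le2^\ell$ leaves, which we call a \emph{bundle}. Different bundles have no common leaf. We use only bundles with $\alpha_1\ne1$, and there are $(\gamma-1)\gamma^{h-1}\ge D$ of them. Prolong fork $1$ at the root downwards to two leaves, and call this path the \emph{handle}.

For the root node of $\Gamma$, extend the handle to the path $Q$. For any other node $\mu$, link the two ends of its handle to the two ends of its spine. This gives a cycle $Q_\mu$ of length at most $34d$. Give $\mu$ its own bundle in the fan of its parent $\nu$, and link each leaf of this bundle to the leaf of a separate tooth of the comb of $\mu$. The trails introduced for $\mu$ are $Q_\mu$ and the forks of its bundle, where each fork on the lowest level is prolonged at both ends, along the link and the tooth, to $Q_\mu$. A fork that belongs to several bundles is taken only once. Thus all trails are edge-disjoint.

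Consider an orientation that respects these trails. Whichever way a fork at $v$ is directed, one of its halves leads downwards from $v$. So from any branching vertex of the bundle of $\mu$, a directed path of length at most $17d$ descends through the bundle and follows a link and a tooth to $Q_\mu$. This applies to the root of the fan, which lies on $Q_\nu$. As $Q_\mu$ is a directed cycle, all its vertices are reached from $V(Q_\nu)$ in $O(d)$ steps. Next, from a vertex on any other trail introduced for $\mu$, we can follow that trail to its end and descend as before, reaching $Q_\mu$ in $O(d)$ steps. The same is true in the reversed orientation, so this vertex is also reached from $Q_\mu$ in $O(d)$ steps. This proves $(*)$.

It remains to check (2) in both cases. For each node other than the root, choose one link introduced for it, say between $x$ and $y$, and take an $x$--$s(x)$ path in $L_{xy}$. For the root, take the path consisting of $a$ alone. These $n$ paths are disjoint by Claim~\ref{clm:forest}(2). Each node contributes $O(2^\ell d)=O(d^{3/2})$ vertices, so there are at most $d^2n$ in total.
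\end{proof}

\begin{claim}\label{clm:growth}
Let $M\ge1$ and $n$ be integers with $2\le n\le N/(3d^2)$ and $Mn\le m/d^6$. Suppose that a $t$-core $R$ has at least $M$ hubs and at most $d^3M$ vertices. Then some $(t+O(d^2/\log d))$-core has at least $Mn$ hubs and at most $d^3Mn$ vertices.
\end{claim}

\begin{proof}
Apply Claim~\ref{clm:networks} $2M$ times. Each application gives a \emph{group} of $d^2$ networks together with their paths to hubs, on at most $d^4n$ vertices. Each time, let $Z$ consist of $R$ and the vertices of all earlier groups. This is allowed because
\[
|Z|\le d^3M+2d^4Mn\le3m/d^2\le m/(8d).
\]
The groups are thus disjoint from one another and from $R$.

Let $A$ be the set of the $4M$ ends $a,b$ of the groups. Lemma~\ref{lem:spread} with $\kappa=4$ gives a $(t+O(d\log d))$-core $R_1\supseteq R\cup A$ with $|R_1\setminus R|=O(dM)$, and so $|R_1\setminus R|\le d^2M$. Hence at least $M$ groups contain fewer than $d^2$ vertices of $R_1$. In each of $M$ such groups, choose a network whose body avoids $R_1$.

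Add the paths $Q$ of the chosen networks to $R_1$ by Lemma~\ref{lem:add}. The resulting trail system consists of trails in $G[R_1]$ and segments of these paths, so it shares no edge with the chosen bodies. We may therefore add all trails of these bodies unchanged. By Claim~\ref{clm:networks}(1), we obtain a $(t+O(d^2/\log d))$-core containing the chosen networks. Finally, add their $Mn$ disjoint paths to hubs by Lemma~\ref{lem:paths}. The core now has at least $Mn$ hubs. Since $n\ge2$, its size is at most
\[
d^3M+d^2M+d^2Mn+O(dMn)\le d^3Mn.\qedhere
\]
\end{proof}

To finish the proof of the lemma, put $n_0=\lfloor N/(3d^2)\rfloor$. By~\eqref{eq:large}, $n_0\ge m^{1/10}$. Start with $R_0$ and $M=1$. While $M\le m/(2d^6)$, apply Claim~\ref{clm:growth} with $n=\min\{n_0,\lfloor m/(d^6M)\rfloor\}$, and replace $M$ by $Mn$. At most ten steps have $n=n_0$, and a step with $n<n_0$ is the last one. So we reach an $O(d^2/\log d)$-core with more than $m/(2d^6)$ hubs. Lemma~\ref{lem:spread} with $A=S$ and $\kappa=2d^6$ adds all remaining hubs at a further cost of $O(d\log d)$.
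\end{proof}

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:radius}}\label{sec:proof}

The directions of the trails come from the odd-vertex pairing theorem of Nash-Williams, which is stated in the following form in~\cite{HS}.

\begin{theorem}[\cite{NW}]\label{thm:pairing}
For every graph $G$, there is a set $F$ of new edges, forming a perfect matching on the vertices of odd degree, such that every Eulerian orientation of $G+F$ restricts to a well-balanced orientation of $G$.
\end{theorem}

\begin{lemma}\label{lem:orient}
Every trail system in a graph $G$ is respected by a smooth well-balanced orientation of $G$.
\end{lemma}

\begin{proof}
Take $F$ from Theorem~\ref{thm:pairing}. In $G+F$, replace the edges of each trail by one new edge joining its ends, allowing a loop if the trail is closed. All degrees remain even, so this graph has an Eulerian orientation. Direct each trail in the same way as the edge that replaced it. We obtain an Eulerian orientation of $G+F$ that respects the system. Its restriction to $G$ is well-balanced, and it is smooth because each vertex meets at most one edge of $F$.
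\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:core}, some $O(d^2/\log d)$-core contains $S$, and so is within distance $\rho=\lceil d/2\rceil$ of every vertex. By Lemma~\ref{lem:radius}, $V$ is a $(2\rho^2+\rho+O(d^2/\log d))$-core. Apply Lemma~\ref{lem:orient} to its trail system, and let $\vec G$ be the resulting orientation. For all $x,y\in V$,
\[
\dist_{\vec G}(x,y)\le\dist_{\vec G}(x,z)+\dist_{\vec G}(z,y)
\le4\rho^2+2\rho+O\Bigl(\frac{d^2}{\log d}\Bigr)=d^2+O\Bigl(\frac{d^2}{\log d}\Bigr).\qedhere
\]
\end{proof}

For the lower bounds we use the recursive pattern of Chv\'atal and Thomassen~\cite{CT}. We replace each of their cycles by a block in which a $2$-arc-connected orientation forces a detour about twice as long.

\begin{lemma}\label{lem:example}
For all $k\ge2$ and $r\ge1$, there is a simple $2k$-edge-connected Eulerian graph $G_r$ with a root $z$ such that $\max_x\dist_{G_r}(z,x)=r$, and every $2$-arc-connected orientation of $G_r$ has a vertex at directed distance at least $2r^2-r$ from $z$.
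\end{lemma}

\begin{proof}
Take $G_1=K_{2k+1}$. For $r\ge2$, we first define a graph $J$. Start with vertices $z,w,c_i,v_{ij}$ and edges $zw,wc_i,zv_{ij}$, where $1\le i,j\le2k-1$. For each pair $(i,j)$, add a \emph{chain} of $2r-3$ new cliques of order $2k+1$, with all edges between consecutive cliques. Join $c_i$ to every vertex of the first clique, and $v_{ij}$ to every vertex of the last. A shortest $c_i$--$v_{ij}$ path through the chain has length $2r-2$. Obtain $G_r$ from $J$ by attaching a copy of $G_{r-1}$, by its root, at each $v_{ij}$.

All degrees in $J$ are even. Every vertex of $J$ lies on a cycle of length $2r+1$ through $z$, and each $v_{ij}$ is adjacent to $z$. So the largest distance from $z$ in $G_r$ is $r$. Let $X_i$ consist of $c_i$, its $2k-1$ chains and their ends $v_{ij}$. The graph $J[X_i]$ is a connected union of cliques of order greater than $2k$, so it is $2k$-edge-connected. Also, $X_i$ is joined to $z$ by $2k$ edge-disjoint paths. A cut of $J$ with fewer than $2k$ edges could therefore only separate $w$ from all other vertices, but $w$ has degree $2k$. Hence $J$ and $G_r$ are $2k$-edge-connected.

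Consider a $2$-arc-connected orientation of $G_r$. Each attached copy meets $J$ in a cut vertex, so the restrictions to $J$ and to the copies are $2$-arc-connected. At least two arcs enter $w$, so some edge $wc_i$ is directed towards $w$. At least two arcs of $J$ leave $X_i$, so some edge $zv_{ij}$ is directed towards $z$. A directed $z$--$v_{ij}$ path must then begin with an edge $zv_{ij'}$, where $j'\ne j$, follow one chain to $c_i$, and follow another chain to $v_{ij}$. Its length is at least $1+2(2r-2)=4r-3$. By induction, the copy attached at $v_{ij}$ has a vertex whose directed distance from $z$ is at least
\[
(4r-3)+2(r-1)^2-(r-1)=2r^2-r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $r=\lfloor d/2\rfloor$, and identify the roots of two copies of $G_r$ to a vertex $z$. If $d$ is odd, also attach a new path of length $r+1$ at $z$, and enlarge each of its edges to a copy of $K_{2k+1}$ using new vertices. The resulting graph is simple, Eulerian and $2k$-edge-connected, and it has diameter $d$.

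Take a $2$-arc-connected orientation. Apply Lemma~\ref{lem:example} to the reversed orientation of the first copy of $G_r$, and to the given orientation of the second. We get a vertex $x$ in the first copy and a vertex $y$ in the second such that the directed distances from $x$ to $z$ and from $z$ to $y$ are both at least $2r^2-r$. Every $x$--$y$ path passes through $z$. So the directed diameter is at least $2r(2r-1)\ge(d-1)(d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
For the upper bound, apply Lemma~\ref{lem:radius} to the $0$-core $\{z\}$, and then apply Lemma~\ref{lem:orient}. The lower bound follows from Lemma~\ref{lem:example}, since every well-balanced orientation of $G_r$ is $2$-arc-connected.
\end{proof}

\end{document}
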